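# Unfolding Orthogonal Polyhedra of Arbitrary Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the surface of every orthogonal polyhedron, of any genus, can be cut and flattened into one piece without overlap. This was previously known for genus at most two and for special classes of higher genus. Our cuts lie on a linear refinement of the vertex grid. If exactly three edges meet at every vertex, constant refinement suffices; this is new even in genus zero. Both proofs follow the strategy of Gopi and Eppstein for single-strip triangulations: cover the surface by disjoint cycles, then merge the cycles by local changes to a matching.

## 1. Introduction

An *orthogonal polyhedron* $P$ is a finite union of axis-parallel boxes whose boundary $S$ is a connected 2-manifold. The *grid planes* are the planes through vertices of $P$ perpendicular to the axes. They divide $S$ into rectangular *cells*. A *$K$-refinement* inserts $K-1$ further planes between every two consecutive parallel grid planes, dividing each cell into $K\times K$ rectangles. It is *uniform* if each gap is divided equally.

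We say that $P$ *unfolds with refinement $K$* if the rectangles of some $K$-refinement can be left attached along a spanning tree of shared sides so that, when flattened, they have disjoint interiors. As in [7], cut edges may touch in the plane.

### Previous results

Whether every polyhedron unfolds when cuts may cross faces is a long-standing open problem. Biedl et al. [1] began the study of the orthogonal case.

- **Genus zero.** Damian, Flatland and O'Rourke [7] obtained an unfolding with exponential refinement. Damian, Demaine and Flatland [4] reduced the refinement to quadratic, and Chang and Yen [2] to linear.
- **Genus one and two.** Damian, Demaine, Flatland and O'Rourke [5] obtained linear refinement. They call arbitrary genus "in a sense the natural endpoint of this line of investigation", and note that genus three requires new techniques.
- **Special classes.** Constant refinement is known for orthostacks [1], Manhattan towers [8], orthogrids [3], polycube trees [6], and some restricted families of arbitrary genus [12]. See [9] for a recent and fuller list.

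### New results

A *patch* is a connected component of the intersection of $S$ with a horizontal grid plane. Let $\ell$ be the number of patches that are local maxima or local minima of the height $z$ on $S$.

**Theorem 1.** *Every orthogonal polyhedron with $n$ vertices and genus $g$ unfolds with uniform refinement at most $200(\ell+2g)=O(n)$.*

Call $P$ *simple* if exactly three edges meet at each vertex.

**Theorem 2.** *There is an absolute constant $K_0$ such that every simple orthogonal polyhedron, of any genus, unfolds with refinement $K_0$.*

The refinement in Theorem 2 need not be uniform. We do not settle constant refinement for non-simple orthogonal polyhedra, or the problem for non-orthogonal polyhedra.

### Method and credit

Gopi and Eppstein [11] use a matching to partition a mesh of any genus into cycles. They merge these cycles locally, by splitting triangles or by rotating the matching around a vertex. They also obtain strips by doubling a spanning tree. We rotate a matching around a cylindrical band of the polyhedron. This merges curves while keeping their planar developments running from left to right. The main work is to arrange that enough rotations can be made independently.

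Bands, beams and spirals come from [7]. The nested joining of terminals in Section 4.5 comes from [2]. Placing successive pieces in disjoint vertical strips goes back at least to [10]. Giving all spirals the same handedness is suggested by the standard train tracks of [13].

## 2. Three tools

Orient $S$ by its outward normal. Fix a refinement of the grid, possibly trivial, and call it the *mesh*.

A *block* is a set of mesh rectangles, glued along some of their common sides into a connected surface, together with a *chart*. The chart is a continuous map to a vertical strip $[a,b]\times\mathbb R$, or to a cylinder $[a,b]\times(\mathbb R/h\mathbb Z)$, that is an orientation-preserving isometry on each rectangle. The parts of the block with first coordinate $a$ and $b$ are its two *borders*. A *pass* is a path in the block from one border to the other that otherwise avoids the borders.

Suppose the mesh is partitioned into blocks. A simple polygonal path or closed curve on $S$ is *admissible* if:

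1. it avoids mesh vertices, meets mesh edges only where it crosses them or ends, and has its ends (if any) on mesh edges;
2. it is a concatenation of passes, except that a path may begin and end with an incomplete pass;
3. it visits every block.

**Lemma 3 (thickening).** *Let $\gamma$ be admissible, with at most $M$ points on the boundary of each mesh rectangle. Divide each mesh rectangle uniformly into $(3M+2)\times(3M+2)$ tiles.*

*(a) The curve can be redrawn as a simple path of tiles through the same sequence of mesh rectangles and edges. A tile on the boundary of a mesh rectangle is used only to enter or leave through that side, and no corner tile is used.*

*(b) Regard the tiles of each pass as a piece. Repeatedly attach an unused tile to an adjacent tile of a piece within the same block, until all tiles are used. If no piece contains two tiles whose chart images overlap, then $S$ unfolds along tile edges.*

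*Proof.* If $\gamma$ is closed, open it between two passes.

(a) On each mesh edge, assign the points of $\gamma$, in order, to distinct positions among $M+2,\dots,2M+1$.

In a mesh rectangle, $\gamma$ forms at most $M$ disjoint arcs. Cut the boundary of the rectangle at a corner. The intervals spanned by the arcs are then nested or disjoint. Number the arcs so that inner intervals come first, and number the concentric layers of tiles from the outside, starting at 1.

Draw arc $j$ straight inward to layer $j+1$, along that layer over its interval, and straight outward. If $i<j$, the ends of arc $j$ lie outside the interval of arc $i$, so the two drawings are disjoint.

(b) The growth exhausts the tiles because each block is connected and visited. Each piece is a tree of tiles, so its chart lifts to a vertical strip. By hypothesis the piece does not overlap itself there.

Rotate each piece by $\pi$ if necessary so that its pass runs from left to right. Glue consecutive pieces along the tile side crossed by the path. This agrees with their gluing on $S$, since all maps preserve orientation. The strips then lie side by side, so different pieces do not overlap. ∎

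Next consider a flat cylinder with positively oriented coordinates $(s,t)\in(\mathbb R/\Lambda\mathbb Z)\times[0,h]$. Suppose it has $m\ge1$ marked points on each boundary circle. A *cyclic matching* is a bijection between the two sets that preserves the cyclic order in $s$.

A *helix* is a straight segment of negative slope joining the two circles. This notion is unchanged by rotating the coordinates by $\pi$. Followed from either circle, a helix moves along that circle with the cylinder on its right.

**Lemma 4.** *Every cyclic matching can be drawn by disjoint helices, each making at least one and fewer than three full turns.*

*Proof.* Lift the top and bottom points to increasing sequences $\alpha_i$ and $\beta_i$, with $\alpha_i$ matched to $\beta_i$, such that $\alpha_{i+m}=\alpha_i+\Lambda$ and $\beta_{i+m}=\beta_i+\Lambda$. Any two of the numbers $\beta_i-\alpha_i$ differ by less than $\Lambda$. Add a common multiple of $\Lambda$ to the $\beta_i$ so that all these numbers lie in $[\Lambda,3\Lambda)$. Join matched points by straight segments. ∎

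**Lemma 5 (merging).** *Suppose two paths lie on two disjoint cycles. Replace them by two disjoint paths, otherwise avoiding the rest of the cycles, that join the same four ends in a different pairing. The result is one cycle.*

*Proof.* The rest of each cycle is a path, and each new path joins these two remainders. ∎

## 3. Bands, beams and rings

Call a cell a *floor* if it is horizontal, and a *wall* otherwise.

Gluing walls along their $z$-parallel sides gives flat cylinders, called *bands*. Each band has two boundary circles, its *rims*. We regard rims of different bands as distinct even where they coincide. For a rim $\rho$, let $\bar\rho$ be the other rim of its band.

A *port* is an $x$-parallel grid edge of a rim. The two rims of a band have equally many ports.

Gluing floors along their $x$-parallel sides gives rectangles running in the $y$-direction, called *beams*. An $x$-parallel grid edge shared by two walls counts as a beam of length zero. Each beam joins two ports, and each port is an end of exactly one beam.

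Gluing all cells that have $x$-parallel sides along those sides gives flat cylinders, called *rings*. Each beam lies in a ring.

Finally, the cells at a grid point correspond to a cycle in the octahedron graph on $\{\pm x,\pm y,\pm z\}$. There are therefore three to six of them.

- With three or five cells, the point is a vertex with three mutually perpendicular edges.
- With four cells, it is not a vertex.
- With six cells, it is a vertex with four or six edges.

## 4. Proof of Theorem 1

### 4.1 Reduction to a matching problem

A *strand system* consists of the following data.

- A finite set of disjoint *strands*. Each runs in the $y$-direction through a beam and marks an interior point of each of its two ports.
- Some further marked points inside ports, called *terminals*.
- A cyclic matching in every band. The two rims must carry the same positive number of marked points.

The strands and matchings form a graph on the marked points.

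**Lemma 6.** *If this graph is a single path, and each rim has at most $m$ marked points, then $P$ unfolds with uniform refinement $24m+2$.*

*Proof.* Draw the matchings by Lemma 4. This gives a simple path that visits every wall.

Take the grid as the mesh. The blocks are the rings, with their boundary circles as borders, and the individual walls perpendicular to the $x$-axis, with their $z$-parallel sides as borders. Their charts are injective. Each block contains a wall and so is visited.

In the chart of a ring, strands are vertical and helices have negative slope. The path crosses every port that it meets, apart from its two ends. During one visit to a ring it therefore moves monotonically in the vertical direction, and hence also in the horizontal direction. Thus the path is admissible.

A helix meets a wall in at most four segments, so Lemma 3 applies with $M=8m$. ∎

### 4.2 Routes to a root

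Among the highest floors, choose one with smallest $x$-coordinate, and let $R$ be its beam. Along both ends of $R$, and along its side of smaller $x$, the surface turns downward. The walls there are consecutive in one band. Hence the two ports $p,q$ of $R$ are consecutive ports on a single rim $\rho_0$.

Define a directed multigraph on the rims, thinking of $\rho$ as the state "about to leave a band through $\rho$". For each port on $\rho$, if its beam ends on the rim $\sigma$, add an arc $\rho\to\bar\sigma$.

**Lemma 7.** *This directed graph is strongly connected.*

*Proof.* First, any two cells are joined by a chain of cells sharing $x$-parallel or $z$-parallel sides. Otherwise a nonempty proper union of cells would have a boundary made only of $y$-parallel grid edges. That boundary would be nonempty and have even degree at every grid point, which fails at a point of largest $y$. It follows that the bands are connected to one another by beams.

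The beam $R$ gives an arc $\rho_0\to\bar\rho_0$. A beam between $\rho$ and $\sigma$ gives arcs $\rho\to\bar\sigma$ and $\sigma\to\bar\rho$. So if the weak component of $\rho_0$ contains both rims of one band, it contains both rims of every neighbouring band. The graph is therefore weakly connected.

The outdegree of $\rho$ is the number of ports on $\rho$, and its indegree is the number of ports on $\bar\rho$. These are equal, so the graph is Eulerian and hence strongly connected. ∎

Choose a spanning tree directed towards $\rho_0$. Every rim $\rho\ne\rho_0$ then has an *exit port* and a successor $f(\rho)$. Its *route* is the sequence of distinct rims
$$W(\rho)=(\rho,f(\rho),f^2(\rho),\dots,\rho_0).$$
No route uses $R$, since $\rho_0$ has no exit port.

### 4.3 Private bands

Let $B$ be a band with rims $\rho,\bar\rho$. Its *itinerary* $I(B)$ lists the bands of $W(\bar\rho)$ in reverse order and then those of $W(\rho)$, with $B$ listed only once at the junction.

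Choose an inclusion-minimal set $C$ of bands such that every band occurs in $I(B)$ for some $B\in C$. Put $c=|C|$. A band is *private to* $B\in C$ if it occurs in $I(B)$ and in no other chosen itinerary.

**Lemma 8.** *Every $B\in C$ has a private band $B^*$ that occurs at most twice in $I(B)$. Moreover, $c\le\ell+2g$.*

*Proof.* Minimality gives a private band $H$.

The band $B$ itself occurs at most twice in $I(B)$, because $\bar\rho\in W(\rho)$ and $\rho\in W(\bar\rho)$ cannot both hold in a tree. Suppose $H$ occurs at least three times. Then some rim $\tau$ of $H$ lies on both $W(\rho)$ and $W(\bar\rho)$. Every route containing $\rho$ or $\bar\rho$ continues to $\tau$. So every itinerary containing $B$ contains $H$, and $B$ is private too. This proves the first claim.

For the second, let $G$ be the connected multigraph whose vertices are the patches and whose edges are the bands. Every leaf of $G$ is a local extremum of height, so $G$ has at most $\ell$ leaves. Its cycle rank $b(G)=|E|-|V|+1$ is at most $g$. Indeed, cutting $S$ around every band outside a spanning tree of $G$ leaves $S$ connected.

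Delete the $c$ edges $B^*$ from $G$. Let the components be $G_0,\dots,G_r$, where $G_0$ contains the patch of $\rho_0$. The itinerary $I(B)$ is a walk from that patch which reaches $B^*$ and uses no other deleted edge. Hence every deleted edge has an end in $G_0$.

Let $d_0$ deleted edges have both ends in $G_0$, and let $d_j\ge1$ join $G_0$ to $G_j$. Then
$$b(G)=b(G_0)+d_0+\sum_{j\ge1}\bigl(d_j-1+b(G_j)\bigr).$$
If $d_j=1$ and $G_j$ is a tree, then $G_j$ contains a leaf of $G$. In every other case $d_j\le2(d_j-1+b(G_j))$. Summing gives $c\le\ell+2b(G)\le\ell+2g$. ∎

### 4.4 Disjoint paths

**Lemma 9.** *There is a strand system consisting of $c$ paths $A_B$, for $B\in C$, where $A_B$ crosses the sequence of bands $I(B)$. Its $2c$ terminals lie on $p$, no strand uses $R$, and each rim has at most $4c$ marked points.*

*Proof.* Consider the $2c$ routes starting at rims of bands in $C$. Let $a(\rho)\le 2c$ be the number that contain $\rho$.

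For each $\rho\ne\rho_0$, put $a(\rho)$ strands in the beam at its exit port, directed away from that port. If a beam is used in both directions, put the two bundles side by side without interleaving. Put $a(\rho_0)=2c$ terminals on $p$. Call terminals and tails of strands *outgoing*, and heads of strands *incoming*. On every rim the outgoing points are consecutive, and hence so are the incoming points.

Consider a band with rims $\rho,\bar\rho$. Put $\delta=1$ if it belongs to $C$, and $\delta=0$ otherwise. A route that contains $\bar\rho$ but does not start there enters the band through $\rho$. So $\rho$ has $a(\rho)$ outgoing and $a(\bar\rho)-\delta$ incoming points. Both rims therefore have
$$m=a(\rho)+a(\bar\rho)-\delta$$
points. We have $m\le4c$, and $m\ge1$ because the band occurs in a chosen itinerary.

Number the points on both rims $1,\dots,m$ in the same direction around the band, with the outgoing points first on $\rho$ and last on $\bar\rho$. Match equal numbers. This cyclic matching joins incoming points to outgoing points, with one exception. If $\delta=1$, the two points numbered $a(\rho)$ are both outgoing. Call their edge a *source*.

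Direct every other matching edge from its incoming end to its outgoing end. A directed walk now follows $f$ until it reaches a terminal. So there is no directed cycle, and walking backwards from any point leads to a source. Each component therefore consists of one source and two directed paths, which follow $W(\rho)$ and $W(\bar\rho)$. ∎

### 4.5 Doubling and merging

Replace every marked point by two adjacent points, and every strand and matching edge by two parallel ones. The matchings remain cyclic. Each $A_B$ becomes two paths, one on its left and one on its right.

**Lemma 10 (switch).** *Rotating the matching in $B^*$ by one position replaces the two copies of $A_B$ by two paths. These use the same marked points and pair the four terminals differently. No other path changes.*

*Proof.* Since $B^*$ is private, only the copies of $A_B$ are affected. If $A_B$ crosses $B^*$ once, the rotation exchanges their continuations, as required.

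Otherwise $A_B$ crosses $B^*$ twice. Choose positively oriented coordinates in which the first crossing goes upward. Label the bottom points $b_1,\dots,b_4$ and the top points $u_1,\dots,u_4$ from left to right. Do this so that $b_i$ is matched to $u_i$ and the first crossing uses indices 1 and 2. The rotated matching joins $b_i$ to $u_{i+1}$, with indices modulo 4.

The left copy stays on the left, since $S$ is oriented. This determines the connections between the two crossings.

*The second crossing goes downward.* The connections are $u_1u_4$ and $u_2u_3$. Originally $b_1$ is joined to $b_4$, and $b_2$ to $b_3$. After the rotation the paths are
$$b_1u_2u_3b_2\qquad\text{and}\qquad b_3u_4u_1b_4.$$

*The second crossing goes upward.* The connections are $u_1b_3$ and $u_2b_4$. Originally $b_1$ is joined to $u_3$, and $b_2$ to $u_4$. After the rotation the paths are
$$b_1u_2b_4u_1b_3u_4\qquad\text{and}\qquad b_2u_3.$$

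In both cases all points are used and the pairing changes. ∎

Direct $\rho_0$ so that it runs through $p$, along the side of $R$ with smaller $x$, and then through $q$. Number the terminals $t_1,\dots,t_{4c}$ in this direction.

Move the last $2c$ terminals to $q$. This preserves the cyclic order of the marked points. The rim traverses $p$ and $q$ in opposite $x$-directions, so we can position the terminals to allow strands in $R$ joining
$$t_j\ \text{ to }\ t_{4c-j}\qquad(1\le j<2c).$$
Add these strands, and add a purely formal edge from $t_{2c}$ to $t_{4c}$. The graph is now a union of disjoint cycles, each containing some $t_j$.

Process the bands $B\in C$ in turn. If the two copies of $A_B$ lie on different cycles, apply Lemma 10. By Lemma 5 this merges those cycles, and it never splits one. At the end, the four terminals belonging to each $A_B$ lie on a common cycle.

In particular, each pair $T_i=\{t_{2i-1},t_{2i}\}$ lies on a common cycle. The strands in $R$ connect these pairs in the chain
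$$T_{2c},\ T_1,\ T_{2c-1},\ T_2,\ \dots,\ T_{c+1},\ T_c.$$
Hence there is only one cycle. Deleting the formal edge leaves a single path, with at most $8c$ marked points on each rim. Lemmas 6 and 8 give uniform refinement
$$192c+2\le200(\ell+2g).$$

It remains to bound this in terms of $n$. Every extremal patch contains a vertex, so $\ell\le n$. Every vertex has total face angle at most $3\pi$, so Gauss–Bonnet gives $2\pi(2-2g)\ge-\pi n$, that is, $g\le n/4+1$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Now assume that $P$ is simple. We construct an admissible closed curve that crosses every band exactly twice. First we connect the rims of each patch in a cyclic order, by doubling a tree. Then we merge the resulting curves in the bands.

### 5.1 The blocks

Let $\varepsilon$ be one third of the smallest distance between parallel grid planes. The mesh is the 3-refinement whose new planes lie at distance $\varepsilon$ from the grid planes. It divides each band into two *collars* of height $\varepsilon$ and a *core*. Each cell has an $\varepsilon\times\varepsilon$ square at each corner.

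Call an edge of $P$ parallel to the $y$-axis a *slit*. Since $P$ is simple, the slits are pairwise disjoint, and each vertex is an end of exactly one. A slit has floors on one side and consecutive walls of one band on the other.

In this section, a $y$-parallel grid edge shared by two walls also counts as a beam of length zero, with two ports. Every grid edge of a rim is then either a port or part of a slit. We divide the floors and collars as follows.

- A *ribbon* is a beam together with the parts of the collars along its two ports. It is intrinsically a rectangle. Divide it into a *middle* and two *margins* of width $\varepsilon$, each running from one collar to the other. The *door* of a margin is its side shared with the middle.
- A *sleeve* is the part of a collar along a slit. Its two end squares are *flaps*. The *door* of a flap is its side shared with the rest of the sleeve.

Glue margins and flaps along all their common boundary segments that are not on slits. Call the resulting components *seams*.

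At a vertex with $d\in\{3,5\}$ cells, number the corner squares $s_1,\dots,s_d$ in cyclic order. Start with the flap and end with the floor square on the other side of the slit.

**Lemma 11.** *Each seam has a chart in $[-\varepsilon,\varepsilon]\times\mathbb R$ with the following properties.*

*(a) Every margin and flap lies on one side of the vertical axis, and its door lies on the corresponding border.*

*(b) The only overlaps are between $s_1$ and $s_5$ at five-cell vertices.*

*(c) The margins of the seam form a topological disc $D$.*

*(d) Two consecutive margins on the same side of the axis are separated by a single slit, both of whose ends have five cells. The facing end squares of these margins are the squares $s_2$ at the two ends of the slit.*

*Proof.* There are three local pictures at a grid point.

- At a point on no slit, the four corner squares form two pairs, each pair lying in a margin.
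- At an interior point of a slit, the two floor squares lie in one margin. The two wall squares lie in no seam.
- At a vertex, $s_1$ is a flap and $s_2$ is the next square of its collar. The edge between $s_2$ and $s_3$ is a port, so these two squares lie in one margin. If $d=5$, then $s_4$ and $s_5$ share an $x$-parallel edge and lie in a second margin.

Define the *spine* of a margin to be the part of its side opposite the door that lies in the patch. It is a $y$-parallel segment or a point. By the list, two margins are glued precisely when their spines meet. So the spines of a seam form a single $y$-parallel segment $L$, possibly a point. The list also shows that the floors of the seam, if any, form a connected part of one face.

Lay these floors in the plane with $L$ on the vertical axis, and unfold the remaining squares around their grid points. A margin with spine $[a,b]$ then occupies the heights $[a-\varepsilon,b+\varepsilon]$ on one side of the axis. This gives (a).

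Margins sharing a grid point lie on opposite sides. Margins on the same side therefore have spines at least $3\varepsilon$ apart, and are disjoint. A flap can overlap only a square at its own vertex, and it does so exactly when $d=5$. This gives (b).

The intersection graph of two families of pairwise disjoint intervals is a forest. So the margins are glued along segments in the pattern of a tree, which gives (c).

Between two consecutive spines on one side, $L$ has floors only on the other side. That part of $L$ is therefore a slit, and a single one because slits are disjoint. There are two margins at each of its ends, so (d) follows from the list. ∎

Our blocks are:

- the seams;
- the middle strip of each ring, which contains the middles of its ribbons;
- the middles of the ribbons of the new zero-length beams;
- each remaining mesh rectangle by itself.

Blocks of the last two kinds are rectangles on walls. Their borders are their $z$-parallel sides.

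### 5.2 A tree in each patch

Fix a patch. Let $N$ consist of the patch and the adjoining halves of its collars, of height $\varepsilon/2$. This is a connected surface with one boundary circle for each rim in the patch. In this subsection, ribbons, sleeves and the discs $D$ are restricted to $N$.

We draw disjoint arcs in $N$, with two ends on each boundary circle, that connect all the circles in one cyclic sequence. If there is only one circle, draw one arc straight across the middle of a ribbon, from collar to collar. Assume from now on that there are at least two.

For each seam, attach to $D$ the sleeves along its slits, glued as on $S$. Each sleeve meets $D$ in one boundary arc, consisting of the slit and the two ends of the sleeve. The result is therefore a disc, which we call a *hub*. The surface $N$ consists of these hubs, joined by the middles of the ribbons.

Let $Z$ be the graph with hubs as vertices and middles as edges. Capping the boundary circles of $N$ gives a cellular embedding of $Z$ with one face for each rim. Choose a rooted spanning tree $T$ of the dual graph. Deleting from $Z$ the edges dual to $T$ merges all faces into a single disc. The remaining graph is the boundary of this disc, so it is connected and has a spanning tree $U$.

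We add one pendant half-edge to $U$ for each rim, called its *tip*.

- For a non-root rim, take the edge of $Z$ dual to its parent edge in $T$. Choose the half that has this rim on the right when followed from its hub to the midpoint.
- For the root, take the unused half of the edge of one of its children. This half has the root on its right.

Prune the resulting tree to the smallest subtree containing all tips. Every remaining hub has degree at least two, and its incident edges use distinct doors.

Now double this tree. Draw two parallel strands along each edge. At a tip, bend both strands to the right, and end them on the boundary of $N$ within that half of the middle. In each hub, go through the used doors in cyclic order and join the last point of each door to the first point of the next by a *chord*.

The resulting arcs follow the boundary of a thickened tree. They therefore connect all the tips in one cyclic sequence. It remains to draw each chord as a concatenation of passes.

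First draw every chord inside $D$, close to an arc of its boundary.

- If its doors are on opposite sides of the axis, follow the boundary arc that contains no other chord end. This chord is already a pass.
- If its doors are on the same side, follow the boundary along that side, from the lower end to the upper end.

These boundary arcs are disjoint, with one exception. If all used doors lie on one side, the arc from the lowest door to the highest contains the others. Draw this *long chord* in a second layer, farther from the boundary.

Consider a chord with both doors on the same side. By Lemma 11(d), after leaving its lower margin it runs along a slit. More precisely, it follows the three sides along which that slit's sleeve is attached to $D$. Push this part of the chord across the sleeve. It now runs through the first flap, along the sleeve, and through the second flap.

These pushes create no crossings. A chord other than the long chord is next to the boundary. At the first slit of the long chord, the chord nested inside it is pushed as well.

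Each pushed chord now consists of three parts:

1. a pass from its lower door to the door of the first flap;
2. passes through the rectangles in the rest of the sleeve;
3. a pass from the door of the second flap to its upper door.

Parts 1 and 3 are passes because both flaps lie on the opposite side of the axis from the chord's two doors. Part 1 stays in one margin and its flap. Part 3 goes through $s_1,s_2,s_3$ at the upper end of the slit and then stays above that vertex, whereas $s_5$ lies below it. Thus:

> **(∗)** A pass that visits a flap has an end on that flap's door. If the flap is at a five-cell vertex, the pass does not visit $s_5$ at that vertex.

Each mesh rectangle is met in a bounded number of arcs. Chords follow the boundary of $D$ in at most two layers, each sleeve carries at most two chords, and each middle carries at most four strands.

### 5.3 Joining the patches

Perform this construction in every patch. What remains of a band consists of three cylinders: two half-collars and the core. There are two arc ends on each of its two outer circles.

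On each of the two circles between these cylinders, choose two points inside the middle strip of a ring. Draw two helices in each of the three cylinders, using Lemma 4. We obtain disjoint simple closed curves.

These curves are concatenations of passes, by the following checks.

- A helix moves monotonically around its band. It changes between collar and core only inside a ring block.
- A helix crosses a seam through two adjacent collar squares. These lie on opposite sides of the axis, so the crossing is a pass, and it satisfies (∗).
- At a tip, the strands enter the middle with the tip's band on their right. The helices continue in that same direction and leave through the opposite border.
- In a patch with one rim, the two ends of the single arc lie on opposite collars of its ribbon. The helices from these ends therefore leave through opposite borders.

All of this holds for either of the two cyclic matchings in each core.

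Process the bands in turn. If the two paths across a band lie on different curves, change the matching in its core. By Lemma 5 the curves merge. At the end, the two paths across each band lie on the same curve. The arcs of each patch connect its rims cyclically, so they too all lie on one curve. Since $S$ is connected, there is only one curve.

The helices visit every mesh rectangle on a wall, and every block contains such a rectangle. The curve is therefore admissible. It has at most $M$ points on the boundary of any mesh rectangle, for an absolute constant $M$.

### 5.4 Thickening

Apply Lemma 3(a). The only overlaps in the charts are those of Lemma 11(b). So it suffices to grow the pieces in such a way that none meets both $s_1$ and $s_5$ at the same vertex. This holds initially, by (∗). In each seam, grow in three stages.

1. **Fill the column of tiles along the door of each margin, growing only within that column.** The column already contains a tile of a helix. By Lemma 3(a), its occupied tiles all belong to passes with an end on that door. A pass has only one end on each border, so by (∗) these passes visit no flap on the same side of the axis. Since $s_1$ and $s_5$ lie on the same side, the required property is preserved.
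2. **Fill each flap and each square $s_5$, growing only within that square.** This is possible because each flap is crossed by a helix, and each $s_5$ meets a column from stage 1. No piece enters a new square.
3. **Fill the remaining tiles arbitrarily.** None of them lies in a flap or in a square $s_5$.

Grow arbitrarily in all other blocks. Lemma 3(b) now gives an unfolding with refinement $K_0=3(3M+2)$. This proves Theorem 2. ∎
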